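\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Fragility of coisotropic branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kirchhoff-Lukat and Zambon found a compact brane which is a $C^2$-limit of coisotropic submanifolds without brane structures. We prove that every compact two-sided brane of codimension one has this property: in any symplectic manifold of dimension at least four, the hypersurfaces admitting a brane structure are nowhere dense in the $C^2$-topology. The $C^\infty$-version of this statement is false, because of Diophantine tori, and we show that these are the only exceptions among five-dimensional mapping tori. In arbitrary codimension we settle the case in which the characteristic foliation is a fibration.
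\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A brane structure on a coisotropic submanifold $Y$ of a symplectic manifold $(M,\omega_M)$ is a closed 2-form which, together with $\omega_M$, makes the characteristic foliation transversely holomorphic symplectic \cite{KO,Gu}. (Definition \ref{def:brane} gives the details.) This paper asks when a small deformation of $Y$ can destroy all such forms.

For $2\le r\le\infty$, let us call $Y$ \emph{$C^r$-fragile} if it is a $C^r$-limit of coisotropic submanifolds which admit no brane structure at all. Kirchhoff-Lukat and Zambon \cite[\S3.3]{KZ} proved that there exists a $C^2$-fragile compact brane. Their example is the product of a K3 surface and a circle, and their proof relies on the rigidity of automorphisms of K3 surfaces. We know of no later result on this question.

\bigskip
\noindent\textbf{Main results}

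Throughout, a \emph{hypersurface} is smooth, compact, connected, two-sided and without boundary. Our first result replaces the single example by all hypersurfaces.

\begin{thm*}[Theorem \ref{thm:C2}]
In any symplectic manifold of dimension at least $4$, the hypersurfaces which admit a brane structure are nowhere dense in the $C^2$-topology. In particular, every one of them is $C^2$-fragile.
\end{thm*}

One would like to have this theorem in the $C^\infty$-topology and in every codimension. Both extensions are false, and the remaining results locate the failure.

\begin{itemize}
\item Every hypersurface with a closed characteristic is $C^\infty$-fragile, see Proposition \ref{prop:closed}. This covers the example of \cite{KZ}. The situation changes for \emph{linear tori}, that is, tori on which $\omega_M$ pulls back to a constant form.

\begin{thm*}[Theorem \ref{thm:tori}]
Let $Y$ be a linear torus of codimension one and dimension $4n+1\geq5$. It admits a brane structure, and it is $C^\infty$-fragile if and only if its characteristic direction is not Diophantine. If this direction is badly approximable, then $Y$ is $C^r$-fragile for $r<\dim M$, and is not $C^r$-fragile for $r>\dim M$.
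\end{thm*}

\item In dimension five, the dimension of the example of \cite{KZ}, we classify the exceptions among all hypersurfaces whose characteristic flow has a global cross-section.

\begin{thm*}[Theorem \ref{thm:five}]
A mapping torus of codimension one in a symplectic $6$-manifold is $C^\infty$-fragile if and only if it is not a Diophantine linear torus.
\end{thm*}

\item In arbitrary codimension, suppose that the characteristic foliation of a compact brane is a fibration over a base of positive dimension. Then the brane is fragile exactly when the fibre has non-zero first Betti number, see Theorem \ref{thm:fibration}.
\end{itemize}

The classification in the $C^\infty$-topology remains incomplete. We do not know whether there are further exceptions in dimension above five, or among five-dimensional hypersurfaces without a cross-section. Nor do we know whether every hypersurface is $C^r$-fragile for a given $r$ with $2<r\le\dim M$.

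\bigskip
\noindent\textbf{Earlier work:}
The proof of Theorem \ref{thm:C2} rests on the closing lemma of Pugh and Robinson \cite{PR}. The rigidity of Diophantine tori is Herman's counterexample to the smooth closing lemma \cite{He1,He2}, and the study of the differentiability it requires is also due to him. We claim no novelty for these dynamical facts, only for their consequences for branes. For recent work on the smooth closing problem for hypersurfaces of $4$-manifolds see \cite{CEP}. Other borrowed ideas are credited where they are used.

\bigskip
\noindent\textbf{Notation:}
We write $\omega$ for the pullback of $\omega_M$ to $Y$, and $E:=\ker\omega$. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=dH$. For non-integral $r$, $C^r$ denotes the H\"older topology. All submanifolds and forms are smooth unless stated otherwise.

\section{Branes and their holonomy}

In this section we collect some obstructions to the existence of a brane structure, and some ways of moving a coisotropic submanifold.

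\subsection{Definition and linear obstructions}

\begin{defn}\label{def:brane}
A \emph{brane structure} on a coisotropic submanifold $Y$ is a closed 2-form $F$ with $\ker F=E$, such that $I:=\omega^{-1}\circ F$ satisfies $I^2=-\Id$ on $TY/E$.
\end{defn}

On any transversal to $E$, the endomorphism $I$ is an integrable complex structure and $\Omega:=F+i\omega$ is a holomorphic symplectic form \cite[\S2]{KZ}. The holonomy of the characteristic foliation preserves $F$ and $\omega$, because both are closed with kernel $E$. Hence \emph{all holonomy maps are holomorphic}.

\begin{lem}\label{lem:linear}
Suppose that a hypersurface $Y$ admits a brane structure.
\begin{itemize}
\item[a)] The linearized return map of a closed characteristic has no simple real eigenvalue.
\item[b)] Given a metric on $TY/E$, there is a constant $C$ such that the two largest singular values of every linearized holonomy map satisfy $\sigma_1\le C\sigma_2$.
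\end{itemize}
\end{lem}

\begin{proof}
These maps are complex linear. Hence their real eigenvalues have even multiplicity, and $\sigma_1=\sigma_2$ for a Hermitian metric. Any two metrics on $TY/E$ are comparable, by compactness.
\end{proof}

A linear map which is the identity on a hyperplane has $\sigma_2\le1$. So an unbounded family of such maps violates b).

\subsection{Nearby coisotropic submanifolds}

\begin{lem}\label{lem:moser}
Let $Y$ be a compact coisotropic submanifold. Let $\beta_j\to0$ in $C^\infty$ be 1-forms such that $\omega+d\beta_j$ has the same constant rank as $\omega$. For large $j$ there are coisotropic embeddings of $Y$, converging in $C^\infty$ to the inclusion, which pull $\omega_M$ back to $\omega+d\beta_j$.
\end{lem}

\begin{proof}
Extend the $\beta_j$ to 1-forms $\tilde\beta_j\to0$ on $M$ with support in a fixed compact set. Moser's argument gives diffeomorphisms $\Phi_j\to\Id$ with $\Phi_j^*\omega_M=\omega_M+d\tilde\beta_j$. The submanifold $\Phi_j(Y)$ is coisotropic, since the dimension of its characteristic distribution equals its codimension.
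\end{proof}

Now let $Y$ be a hypersurface in $M^{2m}$, and choose a 1-form $\lambda$ which is nowhere zero on $E$. By Gotay's theorem \cite{Go}, a neighbourhood of $Y$ is $Y\times(-\delta,\delta)$ with the form $\omega-d(s\lambda)$. Nearby hypersurfaces are graphs of functions $f$, and carry the forms
\[
\omega_f:=\omega-d(f\lambda).
\]
Define the vector field $R_f$ by $\iota_{R_f}\omega_f=0$ and $\lambda(R_f)=1$. It preserves the volume form $\lambda\wedge\omega_f^{m-1}$, and $f\mapsto R_f$ is a smooth map from $C^r$ to $C^{r-1}$.

\begin{rmk}[Changing a return map]\label{rem:box}
Let $\Sigma\times[0,1]\subset Y$ be a flow box, let $H\in C_c^\infty(\Sigma)$, and let $\chi\in C_c^\infty(0,1)$ have integral $1$. The kernel of $\omega+d(\chi(t)H\,dt)$ is spanned by $\partial_t+\chi(t)X_H$. By Lemma \ref{lem:moser}, we can therefore compose a return map on $\Sigma$ with the time one flow of any $C^\infty$-small $H$, by moving $Y$ slightly in the $C^\infty$-sense. Taking $H$ quadratic near a fixed point, we can replace the linearized return map by any nearby symplectic matrix.
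\end{rmk}

\subsection{An obstruction of order three}

There are open sets of symplectic matrices which are complex linear for some complex structure. To exclude these we use one coefficient of the Poincar\'e--Dulac normal form.

Let $P$ be a germ of symplectomorphism of $(\RR^{2k},0)$, $k\geq1$. Call $P$ \emph{non-resonant} if the eigenvalues $\mu_a$ of $DP(0)$ are simple and $\mu_a\ne\mu_b\mu_c$ for all $a,b,c$. In that case the quadratic terms of $P$ can be removed. That is, there are complex valued functions $x_a$, vanishing at $0$ and with independent differentials, such that
\begin{equation}\label{eq:normal}
x_a\circ P=\mu_ax_a+C_a(x)+O(|x|^4),
\end{equation}
where the $C_a$ are cubic forms. Define the indices $a'$ and $\bar a$ by $\mu_{a'}=\mu_a^{-1}$ and $\mu_{\bar a}=\overline{\mu_a}$. Let $c_a$ be the coefficient of $x_ax_{\bar a}x_{\bar a'}$ in $C_a$.

By non-resonance, $x_a$ is unique up to scaling and up to terms of order at least three. Adding a cubic form $G$ to $x_a$ changes $C_a$ by $G(\mu x)-\mu_aG(x)$. This does not affect $c_a$, because $\mu_a\mu_{\bar a}\mu_{\bar a'}=\mu_a$. So the vanishing of $c_a$ is independent of the choices.

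Call $P$ \emph{obstructed} if it is non-resonant, and either some $\mu_a$ is real or some $c_a$ is non-zero. This is an open condition on the 3-jet of $P$.

\begin{lem}\label{lem:cubic}
\begin{itemize}
\item[a)] An obstructed germ is not holomorphic for any complex structure.
\item[b)] Any $P$ becomes obstructed after composition with at most two suitable time one flows of Hamiltonians, which can be taken arbitrarily $C^\infty$-small.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $P$ be non-resonant and holomorphic. It has no real eigenvalue, since the eigenvalues are simple. We can diagonalize $DP(0)$ and remove the quadratic terms by a holomorphic change of coordinates. So we may take for the $x_a$ a system of holomorphic coordinates together with their conjugates. Then $C_a$ involves only variables of the same type as $x_a$, whereas $x_{\bar a}=\overline{x_a}$ has the opposite type. Thus $c_a=0$ for all $a$.

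b) The resonant matrices form an algebraic subset of the connected group $Sp(2k,\RR)$, and a generic diagonal matrix lies outside it. So a small quadratic Hamiltonian makes $P$ non-resonant.

Suppose that $P$ is still not obstructed. Arrange that $x_{\bar b}=\overline{x_b}$ for all $b$, fix $a$, and let $H=|x_ax_{a'}|^2$ near $0$. The Poisson bracket of $x_a$ and $x_b$ at $0$ is non-zero exactly when $b=a'$. Hence, up to order four, $X_H(x_a)$ is a non-zero multiple of $\partial H/\partial x_{a'}$. This derivative is $x_ax_{\bar a}x_{\bar a'}$, or twice this monomial if $\bar a=a'$. Composing $P$ with the time $\epsilon$ flow of $H$ therefore preserves the shape of \eqref{eq:normal}, and changes $c_a$ by a non-zero multiple of $\epsilon$.
\end{proof}

\section{Nearby hypersurfaces which are not branes}

In this section $\dim M\geq4$. We treat hypersurfaces with a closed characteristic in \S\ref{subsec:closed}, and arbitrary hypersurfaces in \S\ref{subsec:all}.

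\subsection{Hypersurfaces with a closed characteristic}\label{subsec:closed}

\begin{prop}\label{prop:closed}
A hypersurface with a closed characteristic is $C^\infty$-fragile. More precisely, it is a $C^\infty$-limit of hypersurfaces each of which has a $C^4$-neighbourhood free of branes.
\end{prop}

\begin{proof}
Make the return map obstructed, using Lemma \ref{lem:cubic} b) and Remark \ref{rem:box}. Then $1$ is not an eigenvalue, so the closed characteristic persists under $C^4$-small perturbations, and the 3-jet of its return map varies continuously. Now apply Lemma \ref{lem:cubic} a).
\end{proof}

In particular, the branes $N\times S^1\subset N\times T^*S^1$ of \cite{KZ} are $C^\infty$-fragile for every compact holomorphic symplectic manifold $N$ of positive dimension.

\begin{cor}
In $\RR^{2m}$, $m\geq2$, the hypersurfaces admitting a brane structure are nowhere dense in the $C^\infty$-topology.
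\end{cor}

\begin{proof}
By Hofer and Zehnder \cite{HZ}, arbitrarily close to a compact regular level of a function on $\RR^{2m}$ there are levels with a closed characteristic.
\end{proof}

\begin{rmk}[Spheres]
It is asked in \cite[\S3.2]{KZ} whether hypersurfaces near the round $S^5\subset\RR^6$ can admit brane structures. They cannot. More generally, let $Y^{4n+1}\subset\RR^{4n+2}$, $n\geq1$, be a hypersurface with $H^2(Y;\RR)=0$. The formula
\[
h(d\beta_0,\dots,d\beta_{2n}):=\int_Y\beta_0\wedge d\beta_1\wedge\dots\wedge d\beta_{2n}
\]
defines a symmetric multilinear form on closed 2-forms. By Stokes' theorem, $h(\omega,\dots,\omega)$ is a non-zero multiple of the enclosed volume. If $Y$ had a brane structure, we could expand this number using $\omega=(\Omega-\bar\Omega)/2i$. Each term contains $n+1$ copies of $\Omega$ or of $\bar\Omega$, which we may place in the last $2n$ slots. So each term vanishes, since $\Omega^{n+1}=0$.
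\end{rmk}

\subsection{Arbitrary hypersurfaces}\label{subsec:all}

The obstruction of Lemma \ref{lem:cubic} is not $C^2$-open, but that of Lemma \ref{lem:linear} a) is. To produce the latter we first create a long closed characteristic, and then rotate along it.

\begin{thm}[Pugh--Robinson \cite{PR}]\label{thm:PR}
Let $H$ be a smooth function on a symplectic manifold. Let $x$ be a recurrent point of its Hamiltonian flow, lying on a compact regular level. Then there are $C^2$ functions $H_j$ converging to $H$ in the $C^2$-topology, and periodic points $x_j$ of $X_{H_j}$ with $x_j\to x$.
\end{thm}

\begin{lem}\label{lem:long}
For every hypersurface $Y$, at least one of the following holds.
\begin{itemize}
\item[a)] There is a closed characteristic whose linearized return map is the identity.
\item[b)] There are smooth functions $f_j\to0$ in $C^2$ such that $R_{f_j}$ has a closed orbit of least period $T_j\to\infty$.
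\end{itemize}
\end{lem}

\begin{proof}
The flow of $R_0$ preserves a volume form, so almost every point is recurrent.

Suppose first that all recurrent points are periodic. Fix a transversal disc. For each periodic point on it, the holonomy of a single turn around its orbit is the germ of one of countably many local diffeomorphisms, given by chains of flow boxes. One of these, $P$, occurs for a set of points of positive measure, all of which are fixed by $P$. At a density point of this set we have $DP=\Id$. This gives a).

Otherwise let $x$ be recurrent and not periodic. Apply Theorem \ref{thm:PR} to the function $s$ on $Y\times(-\delta,\delta)$. The level of $H_j$ through $x_j$ is the graph of a $C^2$ function $f_j$, and $f_j\to0$ in $C^2$. The least periods of the resulting closed orbits of $R_{f_j}$ tend to infinity, since otherwise $x$ would be periodic.

It remains to smooth $f=f_j$. Let $\gamma$ be the closed orbit and $\Sigma$ a small transversal at $y\in\gamma$. For $f'$ near $f$, let $P_{f'}$ be the holonomy of $R_{f'}$ once around $\gamma$. The map $f'\mapsto P_{f'}(y)$ is of class $C^1$ on a neighbourhood of $f$ in $C^2(Y)$.

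Its derivative at $f$ is onto. Indeed, if a variation $g$ of $f$ vanishes on $\gamma$, then along $\gamma$ the variation $\dot R$ satisfies $\iota_{\dot R}\omega_f=-dg$. We can concentrate $dg|_\gamma$ near one point, in any conormal direction, so the image of the derivative is dense in $T_y\Sigma$.

Smooth functions are dense in $C^2(Y)$, so the derivative is already onto on a finite dimensional space of smooth functions. By the implicit function theorem, any smooth $f'$ close to $f$ can be corrected by a small element of this space so that $P_{f'}(y)=y$. The new orbit winds once around $\gamma$, so its least period is close to that of $\gamma$.
\end{proof}

The next lemma adapts two known devices: Franks' perturbation along an orbit \cite{Fr}, and the use of small rotations to make eigenvalues real \cite{BC}.

\begin{lem}\label{lem:rotate}
There is a constant $C$, depending only on $(Y,\omega,\lambda)$ and a metric, with the following property. Let $f$ be smooth and $C^2$-small, and let $\gamma$ be a closed orbit of $R_f$ of sufficiently large least period $T$. Then there is a smooth $g$ with $\|g\|_{C^2}\le C/T$ such that $\gamma$ is a closed orbit of $R_{f+g}$ whose linearized return map has a real eigenvalue.
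\end{lem}

\begin{proof}
Identify the normal bundle of $\gamma$ with $\ker\lambda$. We may assume that there is no real eigenvalue to begin with. Then the linearized flow preserves an orientable plane bundle $\Pi$ along $\gamma$. Choose a periodic orthonormal frame $e_1,e_2$ of $\Pi$, and let $J$ be the rotation $Je_1=e_2$, $Je_2=-e_1$.

Define a symmetric form $q$ on the normal bundle by
\[
q(v,\cdot)=-\omega_f(Jv,\cdot)\quad\text{for }v\in\Pi,\qquad q=0\quad\text{on }\Pi^\perp\times\Pi^\perp .
\]
This is consistent, since it prescribes $q(e_1,e_2)=0=q(e_2,e_1)$. The norm of $q$ is bounded independently of $f$ and $\gamma$.

In geodesic normal coordinates $y$ around $\gamma$, put $g_0:=\frac12\chi(|y|/\rho)\,q(y,y)$, where $\chi$ is a fixed cut-off function. Differentiating along $\gamma$ produces no negative powers of $\rho$. Hence, for small $\rho$, the norm $\|g_0\|_{C^2}$ is also bounded independently of $f$ and $\gamma$.

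The difference $Z:=R_{f+sg_0}-R_f$ lies in $\ker\lambda$, and satisfies $\iota_Z\omega_f=-s\,dg_0+O(|y|^2)$ on $\ker\lambda$. So $\gamma$ remains an orbit and $\Pi$ remains invariant. The linearized equation on $\Pi$ becomes
\[
\dot v=(A(t)+sJ)v,
\]
with $A$ independent of $s$. We may assume $\tr A=0$, since removing the trace only rescales the monodromy.

Let $M_s(t)$ be the monodromy from time $t$ to time $t+T$. Suppose that it has no real eigenvalue for any $s\in[0,\pi/T]$. Then
\[
M_s(t)=\cos\theta(s)\,\Id+\sin\theta(s)\,K_s(t),
\]
where $K_s(t)$ is a complex structure inducing the same orientation as $J$, and $\theta$ is smooth and avoids $\pi\ZZ$. Variation of constants gives $\frac{d}{ds}\tr M_s=\int_0^T\tr(M_s(t)J)\,dt$, that is,
\[
\theta'(s)=-\tfrac12\int_0^T\tr(K_s(t)J)\,dt.
\]
Write $K_s(t)=\left(\begin{smallmatrix}a&-b\\ c&-a\end{smallmatrix}\right)$, with $b,c>0$ and $bc=1+a^2$. Then $-\tr(K_s(t)J)=b+c\geq2$, so $\theta'\geq T$. Thus $\theta$ increases by at least $\pi$, a contradiction. Hence $g=sg_0$ works for some $s\in[0,\pi/T]$.
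\end{proof}

\begin{thm}\label{thm:C2}
In any symplectic manifold of dimension at least $4$, the hypersurfaces which admit a brane structure are nowhere dense in the $C^2$-topology. In particular, every one of them is $C^2$-fragile.
\end{thm}

\begin{proof}
Let $\mathcal U$ be the set of hypersurfaces having a closed characteristic whose linearized return map has a simple real eigenvalue, and does not have the eigenvalue $1$. This set is $C^2$-open, and contains no brane by Lemma \ref{lem:linear} a). We show that it is dense.

By Lemmas \ref{lem:long} and \ref{lem:rotate}, every hypersurface is a $C^2$-limit of hypersurfaces having a closed characteristic whose linearized return map $A$ has a real eigenvalue $\mu$. Let $Av=\mu v$, and choose $w$ with $\omega(v,w)=1$. Let $D_s$ multiply $v$ by $e^s$, multiply $w$ by $e^{-s}$, and fix the symplectic complement of their span.

Both $A$ and $D_s$ preserve the flag $\RR v\subset v^\omega$. So the spectrum of $AD_s$ is that of $A$, with $\mu,\mu^{-1}$ replaced by $e^s\mu,e^{-s}\mu^{-1}$. For small $s\neq0$ these are simple real eigenvalues. A further small change of the matrix removes the eigenvalue $1$. Remark \ref{rem:box} realizes these changes by $C^\infty$-small perturbations of the hypersurface.
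\end{proof}

\section{Linear tori}

We now show that Theorem \ref{thm:C2} fails in high regularity. A \emph{linear torus} is a hypersurface $Y$ which can be identified with $\TT^{d+1}=\RR^{d+1}/\ZZ^{d+1}$ in such a way that $\omega$ is constant. Thus $\dim M=d+2$, and $E=\RR\alpha$ for a constant vector $\alpha$. We call $Y$ \emph{Diophantine} with exponent $\tau$ if for some $\gamma>0$
\begin{equation}\label{eq:dioph}
|k\cdot\alpha|\geq\gamma|k|^{-\tau}\qquad\text{for all }k\in\ZZ^{d+1}\setminus\{0\}.
\end{equation}
It is \emph{badly approximable} if one can take $\tau=d$. We always choose $\lambda$ constant, with $\lambda(\alpha)=1$.

\begin{ex}
The vector $\alpha=(1,\vartheta,\dots,\vartheta^d)$ with $\vartheta=2^{1/(d+1)}$ is badly approximable. For even $d$, choose a constant 2-form $\omega$ with kernel $\RR\alpha$. Then $\TT^{d+1}\times\{0\}$ is a linear torus in the compact symplectic manifold $(\TT^{d+2},\omega-ds\wedge\lambda)$.
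\end{ex}

We need the following KAM statement, whose proof is recalled in Appendix \ref{app:kam}.

\begin{lem}\label{lem:kam}
Assume \eqref{eq:dioph} and let $s>\tau+1$. Let $v$ be a smooth divergence-free vector field on $\TT^{d+1}$ with mean zero, sufficiently small in $C^s$. Then there is a smooth diffeomorphism $h$, homotopic to the identity, with $h^*(\alpha+v)=\alpha$.
\end{lem}

\begin{thm}\label{thm:tori}
Let $Y$ be a linear torus with $d=4n\geq4$. Then $Y$ admits a brane structure, and the following hold.
\begin{itemize}
\item[a)] If $Y$ is Diophantine with exponent $\tau$ and $r>\tau+2$, then every hypersurface sufficiently $C^r$-close to $Y$ admits a brane structure.
\item[b)] If $Y$ is badly approximable, then it is $C^r$-fragile for every $r<d+2$.
\item[c)] If $Y$ is not Diophantine, then it is $C^\infty$-fragile.
\end{itemize}
\end{thm}

\begin{proof}
The symplectic vector space $\RR^{d+1}/\RR\alpha$ is isomorphic to $\CC^{2n}$ with the imaginary part of the standard complex symplectic form. The real part gives a constant brane structure $F$.

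We will twice use the following observation. Suppose that $\alpha$ has rationally independent components, and that a diffeomorphism $h$ homotopic to the identity maps $\alpha$ into $\ker\omega_f$. Then
\begin{equation}\label{eq:iso}
h^*\omega_f=\omega.
\end{equation}
Indeed, $h^*\omega_f$ is invariant under the flow of $\alpha$, hence constant, and it is cohomologous to $\omega$.

\smallskip
a) Define $V_f$ by $\iota_{V_f}\mathrm{vol}=\omega_f^{2n}$, where the constant volume form is scaled so that $V_0=\alpha$. This vector field spans $\ker\omega_f$ and is divergence-free. It has mean $\alpha$, because $\omega_f^{2n}-\omega^{2n}$ is exact. If $f$ is $C^r$-small, then $V_f-\alpha$ is $C^{r-1}$-small. Lemma \ref{lem:kam} yields \eqref{eq:iso}, so $(h^{-1})^*F$ is a brane structure on the graph of $f$.

\smallskip
b) By Proposition \ref{prop:closed}, it is enough to create a closed characteristic. Normalize $\alpha_0=1$ and take $\lambda=dx_0$. Dirichlet's theorem gives primitive vectors $p\in\ZZ^{d+1}$ with $p_0=q\to\infty$ and $|\alpha-p/q|\le Cq^{-1-1/d}$.

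The lattice $\Lambda:=p^\perp\cap\ZZ^{d+1}$ has rank $d$ and covolume $|p|\asymp q$. For non-zero $k\in\Lambda$ we have
\[
\gamma|k|^{-d}\le|k\cdot(\alpha-p/q)|\le C|k|q^{-1-1/d},
\]
so $|k|\geq cq^{1/d}$. By Minkowski's second theorem, $\Lambda$ contains independent vectors $k_1,\dots,k_d$ with $|k_i|\asymp q^{1/d}$. They satisfy $|k_1\wedge\dots\wedge k_d|\geq|p|\asymp\prod|k_i|$, so they form a uniformly non-degenerate frame of $p^\perp$.

The covector $\xi:=\iota_{p/q}\omega=\iota_{p/q-\alpha}\omega$ annihilates $p$ and has norm $O(q^{-1-1/d})$. Hence $\xi=\sum c_ik_i$ with $c_i=O(q^{-1-2/d})$. Put
\[
f(x):=-\frac1{2\pi}\sum_ic_i\sin(2\pi k_i\cdot x).
\]
Along the circle through $0$ in the direction $p$ we have $df=-\xi$, and so $\iota_{p/q}\omega_f=\xi+df=0$. This circle is therefore a closed characteristic. Finally $\|f\|_{C^r}=O(q^{(r-d-2)/d})$, which tends to zero.

\smallskip
c) Given $k\in\ZZ^{d+1}\setminus\{0\}$, put $\delta:=k\cdot\alpha$. Define the constant vector $Z\in\ker\lambda$ by $\iota_Z\omega=k-\delta\lambda$, and note that $k\cdot Z=0$. For $f=\frac{\epsilon}{2\pi}\sin(2\pi k\cdot x)$ one finds
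\[
R_f=\alpha-\epsilon\cos(2\pi k\cdot x)Z.
\]
The linearized flow of $R_f$ on $\ker\lambda$ is thus
\begin{equation}\label{eq:shear}
\Id+c(x,t)\,Z\otimes k,\qquad c(x,t)=2\pi\epsilon\int_0^t\sin2\pi(k\cdot x+\delta t')\,dt'.
\end{equation}
If $\delta=0$ for some $k$, then $c$ is unbounded for every $\epsilon\ne0$. Lemma \ref{lem:linear} b) then shows that $Y$ is $C^\infty$-fragile.

Otherwise there are $k_j$ with $|k_j|\to\infty$ and $0<|\delta_j|\le|k_j|^{-j}$. Take $\epsilon_j=|\delta_j|^{1/2}$. The corresponding functions $f_j$ tend to $0$ in $C^\infty$, while $\sup|c|=2|\delta_j|^{-1/2}$. The norms of $Z_j$ and of $k_j|_{\ker\lambda}$ are bounded below. So the supremum of $\sigma_1/\sigma_2$ over the maps \eqref{eq:shear} tends to infinity with $j$. On the other hand, the diffeomorphism
\[
x\mapsto x-\frac{\epsilon_j}{2\pi\delta_j}\sin(2\pi k_j\cdot x)Z_j
\]
maps $\alpha$ to $R_{f_j}$. By \eqref{eq:iso}, $\omega_{f_j}$ lies in the orbit $\mathcal O$ of $\omega$ under the diffeomorphisms homotopic to the identity.

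We conclude with a Baire argument in the style of Fathi and Herman \cite{FH}. Let $\mathcal Z$ be the closure of $\mathcal O$ in the space of closed 2-forms of rank $d$, with the $C^\infty$-topology. It is completely metrizable. Let $\mathcal U_l\subset\mathcal Z$ consist of the forms having a linearized holonomy map with $\sigma_1>l\sigma_2$, with respect to the flat metric. This set is open. It is also dense: any $h^*\omega\in\mathcal O$ is the limit of the forms $h^*\omega_{f_j}\in\mathcal O$, and the fixed map $h$ changes singular values only by bounded factors.

Hence $\omega$ is a limit of forms in $\bigcap_l\mathcal U_l$. These admit no brane structure, by Lemma \ref{lem:linear} b). They are cohomologous to $\omega$, so by Hodge theory they equal $\omega+d\beta$ with $\beta\to0$ in $C^\infty$. Apply Lemma \ref{lem:moser}.
\end{proof}

\section{Mapping tori of dimension five}

We call a hypersurface a \emph{mapping torus} if it has the form $(N\times[0,1])/(y,1)\sim(\varphi(y),0)$, with $\omega$ induced from $N$. Here $\varphi$ is a symplectomorphism of a compact connected symplectic manifold $N$. Equivalently, the characteristic flow has a global cross-section.

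The classification of complex surfaces will reduce the five-dimensional case to Proposition \ref{prop:closed}, Theorem \ref{thm:tori} and certain skew products. The latter may have no closed characteristic, and we treat them first.

\subsection{Skew products}

The following proof combines Ruelle's rotation number \cite{Ru} with E.~Hopf's integration of the Riccati equation \cite{Ho}. For Hopf's argument in the setting of twist maps see \cite{BM}.

\begin{lem}\label{lem:hopf}
Let $\varphi$ be a symplectomorphism of a compact connected symplectic $4$-manifold $(N,\omega)$. Suppose that there are maps $x,p\colon N\to\RR/\ZZ$ and a nowhere vanishing symplectic vector field $Z$, preserved by $\varphi$, such that
\begin{itemize}
\item[i)] $x\circ\varphi=x+p$, and $p\circ\varphi-p$ is constant,
\item[ii)] $b:=dx(X_p)$ is a non-zero constant, and $dx(Z)=dp(Z)=0$.
\end{itemize}
Let $\psi_\epsilon$ be the Hamiltonian flow of $H:=\cos2\pi x$. Then there are arbitrarily small $\epsilon>0$ such that $\varphi_\epsilon:=\varphi\circ\psi_\epsilon$ preserves no brane structure on $(N,\omega)$.
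\end{lem}

\begin{proof}
Suppose that, for each $\epsilon\in(0,\epsilon_0]$, the map $\varphi_\epsilon$ preserves a brane structure, with complex structure $I_\epsilon$. No continuity in $\epsilon$ is assumed. Let $\nu$ be the normalized Liouville measure.

\smallskip
\emph{Step 1: an invariant vector.}
The map $\varphi_\epsilon$ preserves $Z$, and hence also $I_\epsilon Z$. Put $u:=dx(I_\epsilon Z)$ and $w:=dp(I_\epsilon Z)$. By ii), the plane $\ker dx\cap\ker dp$ is symplectic and contains $Z$. The vector $I_\epsilon Z$ is independent of $Z$, and $\omega(I_\epsilon Z,Z)=0$. So it does not lie in this plane, and $v_\epsilon:=(u,w)$ vanishes nowhere.

We have $x\circ\psi_\epsilon=x$ and $p\circ\psi_\epsilon=p+2\pi b\epsilon\sin2\pi x$. With $V:=4\pi^2b\epsilon\cos2\pi x$, condition i) gives
\begin{equation}\label{eq:cocycle}
\begin{pmatrix}u\\ w\end{pmatrix}\circ\varphi_\epsilon=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\V&1\end{pmatrix}\begin{pmatrix}u\\ w\end{pmatrix}.
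\end{equation}
In particular,
\begin{equation}\label{eq:jacobi}
u\circ\varphi_\epsilon+u\circ\varphi_\epsilon^{-1}=(2+V)u.
\end{equation}

\smallskip
\emph{Step 2: the rotation number vanishes.}
Join each of the two shears in \eqref{eq:cocycle} linearly to the identity. Let $\Delta_l^\epsilon(y,v)$ be the angle swept out by a vector $v\ne0$ during $l$ iterations of \eqref{eq:cocycle} along the orbit of $y$. It is continuous in all its variables, and varies by at most $\pi$ as $v$ varies. Put
\[
\rho(\epsilon):=\int\Delta_1^\epsilon(y,v_\epsilon(y))\,d\nu=\frac1l\int\Delta_l^\epsilon(y,v_\epsilon(y))\,d\nu .
\]
This differs by at most $\pi/l$ from $\frac1l\int\Delta_l^\epsilon(y,(1,0))\,d\nu$, which is continuous in $\epsilon$ and vanishes at $\epsilon=0$. So $\rho$ is continuous, and tends to $0$ as $\epsilon\to0$.

We claim that $\rho$ takes only countably many values. The function $\Delta_1^\epsilon(y,v_\epsilon(y))$ is a real lift of $A\circ\varphi_\epsilon-A$, where $A:=\arg v_\epsilon\colon N\to\RR/2\pi\ZZ$. Write $A=A_0+g$, where $g$ is real valued and $A_0$ belongs to a fixed countable list of smooth representatives of the homotopy classes. Then
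\[
A\circ\varphi_\epsilon-A=(g\circ\varphi_\epsilon-g)+\int_0^\epsilon d(A_0\circ\varphi)(X_H)\circ\psi_s\,ds+(A_0\circ\varphi-A_0).
\]
The first term has mean zero. So does the second, because $\int_N\eta\wedge dH\wedge\omega=0$ for every closed 1-form $\eta$. Hence $\rho(\epsilon)$ is the mean of a continuous real lift of $A_0\circ\varphi-A_0$, which proves the claim. It follows that $\rho\equiv0$.

\smallskip
\emph{Step 3: $u$ has no zeros.}
Fix $\epsilon$, and consider the open set $S:=\{u\cdot(u\circ\varphi_\epsilon)<0\}$. The first shear in \eqref{eq:cocycle} does not change $u$. The second moves vectors across the axis $\{u=0\}$ only clockwise. Each visit to $S$ causes such a crossing. So $k$ visits during $l$ iterations force $\Delta_l^\epsilon(y,v_\epsilon(y))\le\pi-k\pi$. Integrating and letting $l\to\infty$, we get $0=\rho(\epsilon)\le-\pi\nu(S)$. Thus $S$ is empty.

Suppose $u(y)=0$. Then $u(\varphi_\epsilon^{\pm1}y)=\pm w(y)\neq0$. So $u\circ\varphi_\epsilon$ and $u\circ\varphi_\epsilon^{-1}$ have opposite signs near $y$. As $S$ is empty, $u$ must vanish near $y$. The zero set of $u$ is therefore open and closed, but it does not contain $\varphi_\epsilon(y)$. This contradicts connectedness.

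\smallskip
\emph{Step 4: Hopf's argument.}
The function $Q:=(u\circ\varphi_\epsilon)/u$ is positive. Dividing \eqref{eq:jacobi} by $u$ and integrating, we obtain
\[
\int(Q+Q^{-1}-2)\,d\nu=\int V\,d\nu=0.
\]
The last equality holds because $V=X_p(2\pi\epsilon\sin2\pi x)$. Hence $Q\equiv1$, and \eqref{eq:jacobi} gives $V\equiv0$. This is false, since $x$ is a submersion.
\end{proof}

\subsection{The classification}

We use two classical results.
\begin{itemize}
\item A compact connected complex surface with trivial canonical bundle is a K3 surface, a complex torus or a primary Kodaira surface. A primary Kodaira surface is a principal bundle over an elliptic curve, with group an elliptic curve and with non-zero Chern class. Its holomorphic 1-forms all come from the base. See \cite[Ch.~V.5 and VI]{BPV}.
\item An automorphism $\varphi$ of a compact complex manifold $N$ has a fixed point whenever $\sum_j(-1)^j\tr(\varphi^*|_{H^j(N,\mathcal O)})\neq0$, see \cite{AB}.
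\end{itemize}

\begin{thm}\label{thm:five}
A mapping torus of codimension one in a symplectic $6$-manifold is $C^\infty$-fragile if and only if it is not a Diophantine linear torus.
\end{thm}

\begin{proof}
By Theorem \ref{thm:tori}, it suffices to show that a mapping torus $Y$ is $C^\infty$-fragile or is a linear torus. We may assume that $Y$ has a brane structure. Then $N$ is a complex surface, and $\varphi$ is an automorphism preserving the holomorphic symplectic form $\Omega$.

\smallskip
\emph{Step 1: reduction to elliptic bundles.}
If $N$ is a K3 surface, the alternating sum of traces above equals $2$. So $\varphi$ has a fixed point, and Proposition \ref{prop:closed} applies.

If $N$ is a torus, then $\varphi$ is affine, with linear part $L\in SL_2(\CC)$. If $1$ is not an eigenvalue of $L$, there is again a fixed point. If $L=\Id$, then $Y$ is a linear torus.

We claim that in all other cases the following holds:
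\begin{itemize}
\item[$(\star)$] $N$ is a holomorphic principal bundle over an elliptic curve, with group an elliptic curve $C$. The map $\varphi$ commutes with $C$ and covers a translation.
\end{itemize}
For a torus with unipotent $L\neq\Id$, take for $C$ the image of $L-\Id$.

For a Kodaira surface, let $\zeta$ be a non-zero holomorphic 1-form. Then $\varphi^*\zeta=\mu\zeta$ for a constant $\mu$, so $\varphi$ preserves the fibration. The vector field $\Omega^{-1}\zeta$ generates the action of $C$. Hence $\varphi$ is equivariant with respect to the automorphism $\mu^{-1}$ of $C$. Since $\varphi$ has degree one on the base, this automorphism fixes the Chern class, which is a non-zero element of $\pi_1(C)$. So $\mu=1$, and $(\star)$ holds.

\smallskip
\emph{Step 2: structure equations.}
By $(\star)$, $Y$ is a principal $C$-bundle over a 3-torus $B$. The latter has the constant complex coframe $\zeta,\bar\zeta,\lambda=dt$, where $\zeta$ comes from a holomorphic 1-form on the base curve and $t$ is the coordinate on $[0,1]$. Put $R:=R_0=\partial_t$. Identify the Lie algebra of $C$ with $\CC$, in such a way that the real vector field $W_c$ generated by $c\in\CC$ satisfies $\iota_{W_c}\Omega=-c\zeta$.

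The action of $C$ preserves $\Omega$, and $\zeta\wedge\Omega=0$. So $\Omega=\zeta\wedge\theta$ for a $C$-invariant complex 1-form $\theta$. It satisfies $\theta(W_c)=c$ and $\theta(R)=0$, and in particular is a connection form. From $d\Omega=0$ we obtain
\begin{equation}\label{eq:structure}
d\theta=\zeta\wedge(a\bar\zeta+\sigma\lambda),
\end{equation}
where $a,\sigma$ are functions on $B$. They satisfy $\partial_ta=\partial_{\bar z}\sigma$, where $\partial_{\bar z},\partial_t$ are dual to $\bar\zeta,\lambda$.

Replacing $\theta$ by $\theta+g\zeta$ subtracts $(\partial_{\bar z}g,\partial_tg)$ from $(a,\sigma)$. The symbols of $\partial_{\bar z}$ and $\partial_t$ have no common non-zero real root, so Fourier series give a smooth $g$ which makes $a$ and $\sigma$ constant. We fix this choice. Note that $\cL_R\zeta=0$ and $\cL_R\theta=-\sigma\zeta$.

\smallskip
\emph{Step 3: the case $\sigma=0$.}
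If also $a=0$, then $\lambda$ and the real and imaginary parts of $\zeta$ and $\theta$ form a closed coframe. So $Y$ is a linear torus.

If $a\neq0$, the curvature $a\,\zeta\wedge\bar\zeta$ has periods in the lattice $\pi_1(C)$. Hence its kernel, which is the direction of $R$ in $B$, is rational. Choose a non-trivial homomorphism $\ell\colon B\to\RR/\ZZ$ with $d\ell(R)=0$. Then $d\ell=\iota_{W_c}\omega$ for some $c\ne0$. For $f=\frac\epsilon{2\pi}\sin2\pi\ell$ we get $R_f=R-\epsilon\cos(2\pi\ell)W_c$. In the coframe $\zeta,\theta$, its linearized flow on $\ker\lambda$ is
\[
\Id+2\pi\epsilon t\sin(2\pi\ell)\,W_c\otimes d\ell .
\]
By Lemma \ref{lem:linear} b), the graph of $f$ has no brane structure for any small $\epsilon\neq0$.

\smallskip
\emph{Step 4: the case $\sigma\ne0$.}
Choose a primitive element $c\in\pi_1(C)\subset\CC$ with $\im(\sigma\bar c^2)\neq0$; only two real directions are excluded. Then $Z:=W_c$ generates a circle action. For a suitable real $\kappa\neq0$, the form $\vartheta:=\kappa\im(\bar c\theta)$ is a connection on the principal $\RR/\ZZ$-bundle $Y/S^1\to B$. Put $e:=\kappa\bar c\sigma$. By \eqref{eq:structure},
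\begin{equation}\label{eq:eta}
\eta:=\cL_R\vartheta=\iota_Rd\vartheta=-\im(e\zeta)=\iota_{W_e}\omega,\qquad\vartheta(W_e)=\kappa^2\im(\sigma\bar c^2)\neq0.
\end{equation}

The curvature $d\vartheta$ is a constant integral 2-form on $B$, and $\eta\ne0$. So the kernel of $d\vartheta$ is a rational line, different from the direction of $R$. Choose a 2-dimensional subtorus $B'\subset B$ which contains this line and is transverse to $R$. Its preimage $N'\subset Y$ is a connected cross-section. The return map $\varphi'$ is the flow of $R$ for a constant time $T$.

The curvature vanishes on $B'$. We can therefore cancel the holonomy of $\vartheta$ over $B'$ by a constant 1-form $\xi$ on $B$, so that $(\vartheta+\xi)|_{N'}=dx$ for a map $x\colon N'\to\RR/\ZZ$. Put $p:=x\circ\varphi'-x$.

Since $\cL_R\eta=\cL_R\xi=0$, we have $dp=T\eta|_{N'}$, and $p\circ\varphi'-p$ is constant. By \eqref{eq:eta}, $X_p=TW_e$, and $dx(X_p)=T\vartheta(W_e)$ is a non-zero constant. Finally $Z$ is symplectic and preserved by $\varphi'$, and $dx(Z)=dp(Z)=0$. So Lemma \ref{lem:hopf} applies to $\varphi'$. By Remark \ref{rem:box} with $\Sigma=N'$, it follows that $Y$ is $C^\infty$-fragile.
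\end{proof}

\begin{rmk}[Integral branes]
On a five-dimensional brane we have $F^2=\omega^2$. On a Diophantine torus, the class of this form is Poincar\'e dual to an irrational direction, so $[F]$ cannot be rational. Hence every five-dimensional mapping torus with an integral brane structure, as in \cite{KO}, is $C^\infty$-fragile.
\end{rmk}

\section{Fibred branes of arbitrary codimension}

In this section we show that fragility in higher codimension depends on the topology of the leaves. The stability of the foliation in part b) below is due to Langevin and Rosenberg \cite{LR}, and we recall the argument, which goes back to Thurston \cite{Th}. For related results on coisotropic deformations see \cite{Ge}.

\begin{thm}\label{thm:fibration}
Let $Y$ be a compact connected brane whose characteristic leaves are the fibres of a fibration $\pi\colon Y\to N$, with fibre $L$ and $\dim N>0$.
\begin{itemize}
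\item[a)] If $H^1(L;\RR)\ne0$, then $Y$ is $C^\infty$-fragile.
\item[b)] If $H^1(L;\RR)=0$, then every coisotropic submanifold sufficiently $C^2$-close to $Y$ admits a brane structure.
\end{itemize}
\end{thm}

\begin{proof}
Write $\omega=\pi^*\omega_N$ and $F=\pi^*F_N$. Over a disc $D\subset N$ we identify $Y$ with $D\times L$.

a) Let $\eta$ be a closed 1-form on $L$ with integral $1$ over some loop, and let $0\neq g\in C^\infty_c(D)$. The kernel of $\omega+d(\epsilon g\eta)$ consists of the vectors $v+\epsilon\eta(v)X_g$ with $v\in TL$. So the rank is unchanged, and Lemma \ref{lem:moser} applies.

The holonomy on $D$ along the loop is the time $\epsilon$ flow of $X_g$. It is the identity near $\partial D$, but for small $\epsilon\neq0$ it is not the identity on all of $D$. By the identity theorem, it is not holomorphic for any complex structure on $D$.

b) A nearby coisotropic submanifold gives a form $\omega'$ on $Y$, of the same rank as $\omega$, which is cohomologous and $C^1$-close to it. Fix a finite presentation of $\pi_1(L)$. On a smaller disc, the holonomies $h_i$ of $\ker\omega'$ along the generators are $C^1$-close to the identity and satisfy the relations.

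For a point $z$ put $d_i:=h_i(z)-z$. A relation with exponent sums $n_i$ gives
\[
\Big|\sum_in_id_i\Big|\le\epsilon\max_i|d_i|,
\]
where $\epsilon\to0$ as $\omega'\to\omega$ in $C^1$. The matrix of exponent sums has trivial kernel, because $H^1(L;\RR)=0$. So all $d_i$ vanish. Thus the leaves of $\ker\omega'$ are compact, and locally they form a family of graphs over $L$ which is $C^1$-close to the family of fibres.

Embed $N$ in a Euclidean space. Average $\pi$ over each leaf of $\ker\omega'$ using a fixed Riemannian metric, and retract the result to $N$. This gives a fibration $\pi'$, $C^1$-close to $\pi$, whose fibres are the new leaves. Hence $\omega'=(\pi')^*\omega_N'$, with $\omega_N'$ symplectic and $C^0$-close to $\omega_N$.

The map $(\pi')^*=\pi^*$ is injective on $H^2(N;\RR)$, by the Leray--Serre spectral sequence and $H^1(L;\RR)=0$. So $\omega_N'$ and $\omega_N$ are cohomologous, and Moser's argument gives a diffeomorphism $h$ with $\omega_N'=h^*\omega_N$. Then $(h\circ\pi')^*F_N$ is a brane structure for $\omega'$.
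\end{proof}

\begin{ex}
Let $N$ be a compact holomorphic symplectic manifold of positive dimension. The brane $N\times\TT^k\subset N\times T^*\TT^k$ is $C^\infty$-fragile for every $k\geq1$. For $k\geq2$, the brane $N\times S^k\subset N\times T^*S^k$ is not even $C^2$-fragile. So Theorem \ref{thm:C2} fails in every codimension greater than one.
\end{ex}

\appendix
\section{Proof of Lemma \ref{lem:kam}}\label{app:kam}

The proof is Moser's scheme of analytic smoothing \cite{Mo}; see \cite{Pa} for a recent account. The constant term is removed by means of the rotation vector, as in \cite{He1,Ka}. We give the argument because we need a $C^\infty$ conjugacy under a smallness condition in $C^s$ only.

Write $|\cdot|_\rho$ for the supremum norm on the strip $|\im z|<\rho$. We use R\"ussmann's estimate \cite{Rs}: under \eqref{eq:dioph}, if $w$ is periodic and analytic with mean zero, then the solution of $\partial_\alpha y=w$ with mean zero satisfies $|y|_{\rho-\delta}\le C\delta^{-\tau}|w|_\rho$ for $0<\delta<\rho\le1$.

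\begin{proof}[Proof of Lemma \ref{lem:kam}]
Put $\rho_j:=2^{-j}$, and let $v=\sum_{j\geq0}u_j$ be a Littlewood--Paley decomposition. Each $u_j$ is a divergence-free trigonometric polynomial with mean zero and degree $O(2^j)$. By Bernstein's inequality,
\[
|u_j|_{2\rho_j}\le C_t\|v\|_{C^t}\rho_j^t\qquad\text{for every }t>0.
\]
Let $V_j:=\alpha+u_0+\dots+u_j$. We construct real analytic diffeomorphisms $h_j$, with $h_j-\Id$ periodic, such that $|Dh_j-\Id|_{\rho_j}\le\frac12$. Write $h_j^*V_j=\alpha+w_j$ and $\epsilon_j:=|w_j|_{\rho_j}$. We start with $h_0=\Id$.

Given $h_j$, let $\bar w$ be the mean of $w_j$, and solve $\partial_\alpha y=w_j-\bar w$. By the estimates of R\"ussmann and Cauchy, on the strip of width $\frac34\rho_j$ we have
\[
|y|\le\eta_j\rho_j,\qquad|Dy|\le\eta_j,\qquad\text{where }\eta_j:=C\rho_j^{-\tau-1}\epsilon_j.
\]
Suppose $\eta_j\le\frac18$. Put $\psi:=\Id+y$ and $h_{j+1}:=h_j\circ\psi$. Then $h_{j+1}^*V_j=\alpha+\bar w+e$, where
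\[
e=(\Id+Dy)^{-1}(w_j\circ\psi-w_j-Dy\,\bar w),\qquad|e|_{\rho_{j+1}}\le C\eta_j\epsilon_j .
\]

The field $V_j$ preserves Lebesgue measure and has mean $\alpha$. The mean of a vector field with respect to an invariant probability measure is unchanged under conjugation by a diffeomorphism homotopic to the identity. So $\bar w+e$ has mean zero for some probability measure, and therefore $|\bar w|\le|e|_{\rho_{j+1}}$.

We have $|Dh_{j+1}-\Id|_{\rho_{j+1}}\le\prod_{i\le j}(1+\eta_i)-1$. As long as this is at most $\frac12$, the map $h_{j+1}$ sends the strip of width $\rho_{j+1}$ into that of width $2\rho_{j+1}$. Since $w_{j+1}=\bar w+e+h_{j+1}^*u_{j+1}$, we then get
\begin{equation}\label{eq:recursion}
\epsilon_{j+1}\le C\eta_j\epsilon_j+2C_t\|v\|_{C^t}\rho_{j+1}^t\qquad\text{for every }t>0.
\end{equation}

Take $t=s$ first. If $\|v\|_{C^s}$ is small enough, induction gives $\epsilon_j\le4C_s\|v\|_{C^s}\rho_j^s$ and $\eta_j\le C\|v\|_{C^s}\rho_j^{s-\tau-1}$. As $s>\tau+1$, the sum of the $\eta_j$ is then small, so the construction never stops.

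Since $\eta_j\to0$, \eqref{eq:recursion} now yields $\epsilon_j=O(\rho_j^t)$ for every $t$. Hence $|h_{j+1}-h_j|_{\rho_{j+1}}=O(\rho_j^t)$ for every $t$. By Cauchy's estimates, $h_j$ converges in $C^\infty$ to a map $h$ with $|Dh-\Id|\le\frac12$. This is a diffeomorphism homotopic to the identity, and $h^*(\alpha+v)=\alpha$.
\end{proof}

\end{document}
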